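# A short construction of logarithmic multi-solitons for the mass-critical gKdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan and Yuan recently constructed three-solitons with logarithmic distances for the quintic gKdV equation. We give a short proof of their theorem, with a better rate. It uses only the sum of the solitons, with no refined approximate solution and no non-localized profiles. The same proof gives such solutions with four solitons and with any odd number $K\ge3$ of solitons.

## 1. Introduction

Consider
$$\partial_tu+\partial_x(\partial_x^2u+u^5)=0. \tag{1}$$
Its soliton is $Q(x-t)$, where $Q(y)=3^{1/4}\cosh^{-1/2}(2y)$ solves $-Q''+Q=Q^5$. Set
$$c_Q=12^{1/4},\qquad m=\frac14\int Q,\qquad \alpha=\frac{c_Q}{m^2}\int e^yQ^5(y)\,dy .$$

### Previous results

Martel [6] constructed multi-solitons of (1) with distinct speeds. For non-critical powers, Nguyen [9] constructed two-solitons with logarithmic distance, and Jendrej [2] proved that this distance is forced for pure two-solitons with equal limit speeds in the unstable case. In the critical case, the best known result is the following.

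**Theorem A** (Lan–Yuan [5]). *Let*
$$\sigma=(1,-1,-1),\qquad a=(-15,-12,-9),\qquad \beta=\Big(0,\ \log\frac{\alpha}{15},\ \log\frac{\alpha}{15}+\log\frac\alpha3\Big).$$
*There are $T_0>0$, a solution $u\in C([T_0,\infty);H^1)$ of (1), and functions $x_k(t)=a_k\log t+\beta_k+O(t^{-1/16})$ such that*
$$\lim_{t\to\infty}\Big\|u(t)-\sum_{k=1}^3\sigma_kQ(\cdot-t-x_k(t))\Big\|_{H^1}=0 .$$

To my knowledge, the proof in [5] is the only one available.

### Results

Let $K\ge2$ and $\sigma\in\{\pm1\}^K$. Define an invertible matrix $B$ and a map $F:\mathbb R^K\to\mathbb R^K$ by
$$B_{kj}=\begin{cases}2\sigma_j\sigma_k,&j<k,\\ 1,&j=k,\\ 0,&j>k,\end{cases}\qquad F_k(x)=2\alpha\big(\sigma_k\sigma_{k+1}e^{x_k-x_{k+1}}-\sigma_{k-1}\sigma_ke^{x_{k-1}-x_k}\big).$$
Terms containing the index $0$ or $K+1$ are omitted. The solitons will follow the system $B\dddot x=F(x)$. The curve $\bar x(t)=a\log t+\beta$ solves this system if
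$$a_{k+1}=a_k+3\quad(1\le k<K),\qquad 2Ba=F(\beta). \tag{2}$$

**Theorem 1.** *Assume (2). There are $T_0,C>0$, a solution $u\in C([T_0,\infty);H^1)$ of (1), and a continuous map $x:[T_0,\infty)\to\mathbb R^K$ such that, for all $t\ge T_0$,*
$$\Big\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-t-x_k(t))\Big\|_{H^1}\le Ct^{-1},\qquad |x(t)-\bar x(t)|\le Ct^{-1/4}.$$

For the data of Theorem A, we have $Ba=(-15,18,-3)=\frac12F(\beta)$. **Hence Theorem 1 contains Theorem A.** It also gives new configurations.

**Corollary 2.** *Such solutions exist for $K=4$ with signs $(+,-,-,-)$, and for every odd $K\ge3$ with signs $(+,-,-,+,+,-,-,\dots)$.*

### What is simpler

The proof in [5] corrects the sum of solitons by truncated non-localized profiles, and by further profiles that compensate for their tails. It expands and projects the resulting error, closes a bootstrap for a weighted norm using a corrected coercive functional, and diagonalizes a $9\times9$ matrix. None of these steps is needed here.

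Let $\varepsilon$ be the difference between the solution and the plain sum of modulated solitons. Conservation of mass and energy gives $\|\varepsilon\|_{H^1}\lesssim t^{-3/2}$ directly, and we never improve this bound. It is borderline in two places, and the new point is that a short argument deals with each.

1. The terms quadratic in $\varepsilon$ could be as large as the interaction force, which is of order $t^{-3}$. Two Kato identities show that their *time integrals* are smaller by a power of $t$. No weighted coercivity is required.
2. The equation for the speeds needs a non-decaying test function. We cut it off with a function that is *at rest in the original frame*, so that the borderline transport term cancels exactly.

Several ideas are borrowed. Jendrej [2] used conservation laws and a localized mass in place of a refined ansatz, in the unstable case. The weighted identities go back to Kato [3], and to Martel [6] for the local energy of multi-solitons. Testing against a primitive of the scaling direction is classical; see [7] and [5]. The backward construction and compactness argument are those of Merle [8] and Martel [6]. The topological argument follows Côte, Martel and Merle [1].

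### Notation and quoted results

A prime denotes $\partial_y$, and $(\cdot,\cdot)$ is the $L^2$ product. We write $\|\cdot\|$ for the $H^1$ norm and $\|\cdot\|_p$ for the $L^p$ norm. We quote only two facts about (1) and $Q$.

**Well-posedness** (Kenig–Ponce–Vega [4]). For $s>0$, equation (1) is locally well posed in $H^s$, with continuous dependence on the data and an existence time depending only on the $H^s$ norm. Higher Sobolev regularity persists. Solutions in $H^1$ conserve mass and energy.

**Coercivity** (Weinstein [10]). Let $\mathcal L=-\partial_y^2+1-5Q^4$ and $\Lambda Q=\frac12Q+yQ'$. There is $\mu>0$ such that, for all $g\in H^1$,
$$(\mathcal Lg,g)\ge\mu\|g\|^2-\mu^{-1}\big[(g,Q)^2+(g,Q')^2+(g,\Lambda Q)^2\big]. \tag{3}$$
This is the usual quantitative form of the facts that $\mathcal L\ge0$ on $Q^\perp$, $\ker\mathcal L=\mathbb RQ'$ and $\mathcal L\Lambda Q=-2Q$.

## 2. The reduced dynamics

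Put $w(t,y)=u(t,y+t)$. Then $\partial_tw=(\nabla H(w))'$, where
$$H(w)=\int\Big(\frac12w'^2+\frac12w^2-\frac16w^6\Big)$$
is conserved. Let $Q_c(y)=c^{1/4}Q(\sqrt c\,y)$. For $x,\nu\in\mathbb R^K$ with $\nu$ small, set
$$R_k=\sigma_kQ_{1+\nu_k}(\cdot-x_k),\qquad S_k=\partial_{\nu_k}R_k,\qquad R=\sum_kR_k,\qquad G=R^5-\sum_kR_k^5 .$$
The energy of $Q_c$ is zero and its mass is independent of $c$. Hence $H(R_k)=H(Q)$ and, using also parity, $R_k,R_k',S_k$ are mutually orthogonal. Moreover,
$$-R_k''+(1+\nu_k)R_k=R_k^5,\qquad\text{so}\qquad \nabla H(R)=-\sum_k\nu_kR_k-G. \tag{4}$$

Write $w=R+\varepsilon$, with parameters $x(t),\nu(t)$, and define
$$L=-\partial_y^2+1-5R^4,\qquad f=(R+\varepsilon)^5-R^5,\qquad N=f-5R^4\varepsilon,$$
$$h=-\varepsilon''+\varepsilon-f=L\varepsilon-N .$$
By (4),
$$\partial_t\varepsilon=(h-G)'+\Theta,\qquad \Theta=\sum_k\Theta_k,\qquad \Theta_k=(\dot x_k-\nu_k)R_k'-\dot\nu_kS_k. \tag{5}$$
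We impose
$$(\varepsilon,R_k')=(\varepsilon,S_k)=0,\qquad\text{and define}\qquad p_k=-\frac{2}{m^2}(\varepsilon,R_k). \tag{6}$$

The orthogonality conditions propagate from one time if
$$(\Theta,Z)+(\varepsilon,\partial_tZ)=(h-G,Z')\qquad\text{for all } Z\in\{R_k',S_k:1\le k\le K\}. \tag{7}$$
This is a linear system for $(\dot x-\nu,\dot\nu)$. When the gaps $x_{k+1}-x_k$ are large and $|\nu|+\|\varepsilon\|$ is small, its matrix is close to a fixed invertible diagonal matrix. In that region, (7) is an ODE for $(x,\nu)$ whose right side is smooth in $(x,\nu,w)\in\mathbb R^{2K}\times H^1$, and
$$|\dot x-\nu|+|\dot\nu|\lesssim\|\varepsilon\|+\|G\|_2. \tag{8}$$
We use this ODE to define the parameters.

From now on, implicit constants depend only on $\sigma,a,\beta$, and $T_0$ is sufficiently large in terms of these data.

**Proposition 3.** *Let $T_0\le t_1\le T$. Let $w=R+\varepsilon$ be a solution on $[t_1,T]$ that belongs to every $H^s$ and satisfies (6). Assume that $\|\varepsilon(T)\|\le T^{-11/6}$ and that, on $[t_1,T]$,*
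$$|x-\bar x|+t|\nu-\dot{\bar x}|+t^2|p-B\ddot{\bar x}|+t\|\varepsilon\|\le1. \tag{9}$$
*Then, for $t\in[t_1,T]$,*
$$\|\varepsilon\|+|\dot x-\nu|+|\dot\nu|\lesssim t^{-3/2}, \tag{10}$$
$$\Big|\int_t^T\big(\dot p-F(x)\big)\,ds\Big|\lesssim t^{-5/2}, \tag{11}$$
$$\Big|\int_t^T(B\dot\nu-p)\,ds\Big|\lesssim t^{-4/3}. \tag{12}$$

## 3. Proof of Proposition 3

By (9), we have $x_{k+1}-x_k=3\log t+O(1)$, $|\nu|\lesssim t^{-1}$ and $|p|\lesssim t^{-2}$. We use two elementary bounds repeatedly.

**(a)** The functions $R_k,S_k,\partial_{\nu_k}S_k$ and their $y$-derivatives are $O(e^{-\frac34|y-x_k|})$. A product of two such functions with different indices is therefore $O(t^{-2})$ in $L^1\cap L^\infty$.

**(b)** We have $|R_k'|+|R_k''|\lesssim|R_k|\lesssim e^{-(1-C/t)|y-x_k|}$. Hence $\|R_jR_k\|_\infty\lesssim t^{-3|j-k|}$. Every monomial of $G$ contains two different indices, so $\|G\|_{H^2}\lesssim t^{-3}$.

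### Step 1. The conservation law: proof of (10)

The quadratic cross terms in $H(R)$ are $(R_k^5-\nu_kR_k,R_j)$ with $j\ne k$. By (a) and (b), these and the sextic cross terms are $O(t^{-3})$. By (4),
$$|(\nabla H(R),\varepsilon)|\lesssim|\nu||p|+\|G\|_2\|\varepsilon\|\lesssim t^{-3}.$$
Since $\|\varepsilon\|^3\le t^{-3}$, Taylor's formula gives
$$H(w)=KH(Q)+\tfrac12(L\varepsilon,\varepsilon)+O(t^{-3}).$$
Comparing the times $t$ and $T$, we get $(L\varepsilon,\varepsilon)\lesssim t^{-3}$.

We now localize (3). Choose $\zeta_k$ with $\sum\zeta_k^2=1$, $|\zeta_k'|\lesssim1/\log t$, and $\zeta_k=1$ for $|y-x_k|\le\log t$. Put $\varepsilon_k=(\zeta_k\varepsilon)(\cdot+x_k)$. Then $\sum\|\varepsilon_k\|^2\ge\|\varepsilon\|^2$ and, uniformly as $t\to\infty$,
$$(L\varepsilon,\varepsilon)=\sum_k(\mathcal L\varepsilon_k,\varepsilon_k)+o(\|\varepsilon\|^2).$$
By (6), the products of $\varepsilon_k$ with $Q,Q',\Lambda Q$ are $O(|p|)+o(\|\varepsilon\|)$. Thus (3) gives
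$$\|\varepsilon\|^2\lesssim t^{-3}+|p|^2\lesssim t^{-3}.$$
Together with (8), this proves (10).

We record a consequence. Differentiating the equation of $R_k$ in $y$ and in $\nu_k$, and using (a), gives
$$LR_k'=-\nu_kR_k'+O_{L^2}(t^{-2}),\qquad LS_k=-R_k-\nu_kS_k+O_{L^2}(t^{-2}).$$
Also $N=10R^3\varepsilon^2+O(|\varepsilon|^3)$. Setting $q_k=\int(5R_k^4)'\varepsilon^2$, we obtain from (6) and (10)
$$(h,R_k')=-\frac12q_k+O(t^{-7/2}),\qquad (h,S_k)=\frac{m^2}{2}p_k+O(t^{-3}). \tag{13}$$
Note also that $|q_k|\lesssim t^{-3}$ and $\|h\|_{H^{-1}}\lesssim t^{-3/2}$.

### Step 2. The quadratic terms are small on average

We claim that
$$\Big|\int_t^Tq_k\,ds\Big|\lesssim t^{-5/2}. \tag{14}$$
Fix $k$, and let
$$\phi(t,y)=\big(1+e^{-(y-y_k(t))/3}\big)^{-1},\qquad y_k(t)=\bar x_k(t)-\tfrac32\log t .$$
Then $\phi'>0$, $|\phi''|\le\frac13\phi'$, $|\phi'''|\le\frac19\phi'$ and $|\partial_t\phi|\lesssim t^{-1}$. Every $x_j$ is at distance at least $\frac32\log t-C$ from $y_k$, so
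$$|\phi-\mathbf 1_{j\ge k}|+\phi'\lesssim t^{-1/2}e^{|y-x_j|/3}.$$
With (a) and (10), this gives
$$\Big\|\phi\Theta-\sum_{j\ge k}\Theta_j\Big\|+\|\phi'\Theta\|_2\lesssim t^{-2}, \tag{15}$$
$$\Big\|\phi\,(R^4)'-\sum_{j\ge k}(R_j^4)'\Big\|_\infty+\|\phi'R^4\|_\infty\lesssim t^{-1/2}. \tag{16}$$
Define
$$I=\int\phi\,\varepsilon^2,\qquad J=\int\phi\Big(\varepsilon'^2+\varepsilon^2-\tfrac13\big[(R+\varepsilon)^6-R^6-6R^5\varepsilon\big]\Big),$$
$$D=\int\phi'\,(\varepsilon^2+\varepsilon'^2+\varepsilon''^2).$$
By (10), $|I|+|J|\lesssim t^{-3}$.

*The local energy $J$ controls $D$.* The terms of $\dot J$ containing $\partial_t\phi$ or $\partial_tR$ are $O(t^{-1}\|\varepsilon\|^2)$. Hence
$$\dot J=2(\phi h-\phi'\varepsilon',\partial_t\varepsilon)+O(t^{-4}).$$
Insert (5). The term $G'$ contributes $O(\|\varepsilon\|\|G\|_{H^2})=O(t^{-9/2})$. By (10) and (13), $(h,\Theta_j)=O(t^{-7/2})$, so by (15) the term $\Theta$ contributes $O(t^{-7/2})$. Integrating by parts in the term $h'$, we get
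$$\dot J=-\int\phi'h^2+2\int(\phi'\varepsilon')'h+O(t^{-7/2}).$$
If $h$ is replaced by $\varepsilon-\varepsilon''$, these two integral terms add up to
$$-\int\phi'(3\varepsilon''^2+4\varepsilon'^2+\varepsilon^2)+\int\phi'''(\varepsilon^2+\varepsilon'^2)\le-\tfrac89D .$$
The remaining terms contain $f$, and are at most $\frac14D+C\int\phi'f^2$ by Young's inequality. Since $|f|\lesssim R^4|\varepsilon|+|\varepsilon|^5$, (16) gives $\int\phi'f^2\lesssim t^{-7/2}$. Therefore $\dot J\le-\frac12D+Ct^{-7/2}$, and
$$\int_t^TD\,ds\lesssim t^{-5/2}. \tag{17}$$

*The local mass $I$ controls $q_k$.* Use (5), (15), $(\varepsilon,\Theta_j)=0$ and $\|N+G\|_2\lesssim t^{-3}$. This gives
$$\begin{aligned}\dot I&=2\big(\phi\varepsilon,(L\varepsilon)'\big)+O(t^{-7/2})\\ &=-\int\phi'(3\varepsilon'^2+\varepsilon^2-5R^4\varepsilon^2)+\int\phi'''\varepsilon^2-\int\phi\,(5R^4)'\varepsilon^2+O(t^{-7/2}).\end{aligned}$$
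By (16), it follows that
$$\sum_{j\ge k}q_j=-\dot I+O(D+t^{-7/2}).$$
By (17), the integral of this sum over $[t,T]$ is $O(t^{-5/2})$. This holds for every $k$, so (14) follows by subtraction.

### Step 3. The force: proof of (11)

By (6), $(\varepsilon,\partial_tR_k)=0$. Also $(\Theta_k,R_k)=0$, and $(\Theta_j,R_k)=O(t^{-7/2})$ for $j\neq k$. So (5) and (13) give
$$-\frac{m^2}2\dot p_k=(G,R_k')+\frac12q_k+O(t^{-7/2}). \tag{18}$$

Expand $GR_k'$. Apart from the terms $5R_k^4R_k'R_j$ with $j\ne k$, each term is bounded by a product of six factors $|R_i|$ in which no index occurs more than four times. Such a product contains two disjoint pairs of factors with distinct indices, so its integral is $O(t^{-6})$ by (b). The terms $5R_k^4R_k'R_j$ with $|j-k|\ge2$ also contribute $O(t^{-6})$. Hence
$$(G,R_k')=-(R_k^5,R_{k+1}'+R_{k-1}')+O(t^{-6}).$$

For all $s\in\mathbb R$ we have $Q'(\mp s)=\pm c_Qe^{-s}+O(e^{-2s})$. Since $|\nu|\lesssim t^{-1}$ and $Q^5\lesssim e^{-5|y|}$, the definition of $\alpha$ yields
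$$(R_k^5,R_{k\pm1}')=\pm\sigma_k\sigma_{k\pm1}\,\alpha m^2e^{-|x_{k\pm1}-x_k|}+O(t^{-4}\log t).$$
Thus (18) becomes
$$\dot p_k=F_k(x)-m^{-2}q_k+O(t^{-7/2}),$$
and (11) follows from (14).

### Step 4. The speeds: proof of (12)

Fix $k$ and $\tau\in[t_1,T]$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $t\in[\tau,T]$, set
$$\chi(t,y)=\chi_0\Big(\frac{y+t-\tau}{\tau^{1/3}}\Big),\qquad \rho(t,y)=\int_y^\infty S_k,\qquad \psi=\chi\rho .$$
The reason for this choice is that $\partial_t\chi=\chi'$. Since $\int Q_c=4mc^{-1/4}$, we have
$$\kappa_j:=\int S_j=-\sigma_jm+O(t^{-1}).$$

Let $d=t-\tau+\tau^{1/3}$, so that $t^{1/3}\le d\le t$. Then $\chi=1$ for $y\ge-d$ and $\chi=0$ for $y\le-2d$. Since $|x_j|\lesssim\log t$, the functions in (a) are smaller than any power of $t^{-1}$ where $\chi\ne1$. Consequently,
$$\|\psi\|_2\lesssim d^{1/2},\qquad \psi'=-S_k+\kappa_k\chi'+O_{H^1}(t^{-2}),\qquad \partial_t\psi=\kappa_k\chi'+O_{L^2}(t^{-1}).$$
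The last estimate uses $\|\chi\,\partial_t\rho\|_2\lesssim|\dot x_k|+d^{1/2}|\dot\nu_k|\lesssim t^{-1}$. By (5),
$$\frac d{dt}(\varepsilon,\psi)=(h,S_k)+\kappa_k(\varepsilon-h,\chi')+(\Theta,\psi)+O(t^{-5/2}).$$

The first term is given by (13). In the second, $\varepsilon-h=\varepsilon''+f$, and $R$ is negligible on the support of $\chi'$. So
$$|(\varepsilon-h,\chi')|\le\|\varepsilon\|_2\|\chi'''\|_2+|(f,\chi')|\lesssim\tau^{-5/6}t^{-3/2}.$$

For the third term, first note that
$$(R_j',\psi)=(R_j,S_k)+O(t^{-2})=O(t^{-2})\qquad\text{for all }j.$$
Next, up to $O(t^{-2})$, the product $(S_j,\psi)$ equals $\iint_{y<\tilde y}S_j(y)S_k(\tilde y)\,dy\,d\tilde y$. Up to the same error, this integral is $\kappa_j\kappa_k$ if $j<k$, is $\frac12\kappa_k^2$ if $j=k$, and is $0$ if $j>k$. In all cases,
$$(S_j,\psi)=\frac{m^2}2B_{kj}+O(t^{-1}).$$
Therefore $(\Theta,\psi)=-\frac{m^2}2(B\dot\nu)_k+O(t^{-5/2})$, and
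$$\frac d{dt}(\varepsilon,\psi)=\frac{m^2}2(p-B\dot\nu)_k+O(\tau^{-5/6}t^{-3/2}).$$

Integrate over $[\tau,T]$. The error contributes $O(\tau^{-4/3})$. The boundary terms are $O(\tau^{-3/2}\tau^{1/6})$ and $O(T^{-11/6}T^{1/2})$, and both are $O(\tau^{-4/3})$. This proves (12), and Proposition 3. ∎

## 4. Proof of Theorem 1

### Step 1. A perturbed ODE

In the setting of Proposition 3, define $z(t)$ by
$$B\dddot z(t)=F(x(t)),\qquad (z,\dot z,B\ddot z)(T)=(x,\nu,p)(T).$$
Using (11), then (12), then (10), we get
$$|p-B\ddot z|\lesssim t^{-5/2},\qquad|\nu-\dot z|\lesssim t^{-4/3},\qquad|x-z|\lesssim t^{-1/3}. \tag{19}$$
By (2), the function $\xi=z-\bar x$ satisfies
$$t^3B\dddot\xi=F(\beta+x-\bar x)-F(\beta)=\mathrm dF(\beta)\,\xi+O(t^{-1/3}+|\xi|^2).$$

Fix $\delta\in(\frac14,\frac13)$ such that the $3K\times3K$ matrix
$$A=\delta\,\mathrm{Id}+\begin{pmatrix}0&\mathrm{Id}&0\\0&\mathrm{Id}&\mathrm{Id}\\B^{-1}\mathrm dF(\beta)&0&2\,\mathrm{Id}\end{pmatrix}$$
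has no eigenvalue on the imaginary axis. This excludes only finitely many $\delta$. Put $Y=t^\delta(\xi,t\dot\xi,t^2\ddot\xi)$. As long as $|Y|\lesssim1$,
$$t\dot Y=AY+O(t^{\delta-1/3}).$$

Split $\mathbb R^{3K}=E_+\oplus E_-$ into $A$-invariant subspaces according to the sign of the real parts of the eigenvalues, and write $Y=Y_++Y_-$. Equip $E_\pm$ with the norm given by $|v|_\pm^2=\int_0^\infty|e^{\mp sA}v|^2ds$, and set $n_\pm(t)=|Y_\pm(t)|_\pm^2$. While $n_+,n_-\le1$, we have
$$t\,\dot n_\pm=\pm|Y_\pm|^2+O(t^{\delta-1/3}).$$
Since $T_0$ is large, it follows that
$$n_+=1\ \Longrightarrow\ \dot n_+>0,\qquad\qquad n_-=1\ \Longrightarrow\ \dot n_-<0. \tag{20}$$

### Step 2. Choice of the final data

Fix $T>T_0$, and let $v$ lie in the closed unit ball $\mathcal B$ of $E_-$. Define $(x,\nu,p)(T)$ by the condition $Y(T)=v$. Let $\varepsilon(T)$ be the unique element of the span of the $3K$ functions $R_k,R_k',S_k$ that satisfies (6) with this value of $p(T)$.

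The Gram matrix of these functions is close to a fixed invertible diagonal matrix. So $\varepsilon(T)$ is well defined, depends continuously on $v$, and satisfies
$$\|\varepsilon(T)\|\le CT^{-2}\le T^{-11/6}.$$
Solve the equation for $w$, together with (7), backward from the Schwartz function $w(T)=R(T)+\varepsilon(T)$.

Let $t_1(v)$ be the infimum of those $s\in[T_0,T]$ such that, on $[s,T]$, the solution and its parameters exist, (9) holds, and $n_\pm\le1$. These conditions hold for $s=T$. On every such interval, (10) and (19) bound the left side of (9) by $Ct^{-\delta}\le\frac12$. Hence the solution and its parameters extend slightly below $t_1(v)$, with strict inequality in (9).

We claim that $t_1(v)=T_0$ for some $v\in\mathcal B$. Suppose not.

We have $n_+<1$ on $[t_1(v),T]$. Indeed, $n_+(T)=0$, and if $n_+=1$ at an earlier time, then (20) gives $n_+>1$ just after that time. So the only possible reason for stopping is that $n_-(t_1(v))=1$.

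By (20), $n_-<1$ on $(t_1(v),T]$, and $n_->1$ just before $t_1(v)$. These strict inequalities and continuous dependence on the data show that $t_1$ is continuous on $\mathcal B$. They also show that $t_1(v)=T$ for $v\in\partial\mathcal B$. Thus $v\mapsto Y_-(t_1(v))$ is a continuous retraction of $\mathcal B$ onto $\partial\mathcal B$. This contradicts Brouwer's theorem and proves the claim.

### Step 3. Passage to the limit

Apply Step 2 with $T=n$, for all large integers $n$. Since $\|Q_{1+\nu_k}-Q\|\lesssim t^{-1}$, we obtain solutions $w_n$ and positions $x^n$ on $[T_0,n]$ such that, uniformly in $n$,
$$\Big\|w_n(t)-\sum_k\sigma_kQ(\cdot-x^n_k(t))\Big\|\lesssim t^{-1},\qquad|x^n-\bar x|\lesssim t^{-1/4},\qquad|\dot x^n|\lesssim t^{-1}. \tag{21}$$

For a smooth cutoff $\theta(y)$, Kato's identity reads
$$\frac d{dt}\int\theta w_n^2=-\int\theta'\Big(3w_n'^2+w_n^2-\frac53w_n^6\Big)+\int\theta'''w_n^2 .$$
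For $r\ge1$, take $0\le\theta\le1$ with $\theta=0$ on $[-r,r]$, $\theta=1$ outside $[-2r,2r]$, and $|\theta'|+|\theta'''|\lesssim1/r$. For $T_0\le s\le n$, we get
$$\int_{|y|>2r}w_n(T_0)^2\le\int_{|y|>r}w_n(s)^2+\frac{Cs}r .$$
By (21), the right side is arbitrarily small, uniformly in $n\ge s$, if first $s$ and then $r$ is chosen large.

So the sequence $w_n(T_0)$ is bounded in $H^1$ and precompact in $L^2$. Along a subsequence, it converges in $H^{1/2}$ to some $w_0\in H^1$. By Arzelà–Ascoli, we may also assume that $x^n\to x$ locally uniformly.

Let $w$ be the maximal $H^1$ solution with $w(T_0)=w_0$. For each $t\ge T_0$ in its lifespan, continuous dependence gives $w_n(t)\to w(t)$ in $H^{1/2}$, and hence weakly in $H^1$. The first two bounds in (21) therefore pass to the limit. In particular, $w$ is bounded in $H^1$, so it exists on $[T_0,\infty)$. Returning to the original frame proves Theorem 1, and with it Theorem A. ∎

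## 5. Proof of Corollary 2

Let $a_k=a_1+3(k-1)$ and $\Sigma_k=\sum_{i\le k}(Ba)_i$. Summing the equations $2Ba=F(\beta)$ shows that they are equivalent to
$$\Sigma_K=0,\qquad \Sigma_k=\alpha\,\sigma_k\sigma_{k+1}e^{\beta_k-\beta_{k+1}}\quad(k<K).$$
A suitable $\beta$ therefore exists exactly when $\Sigma_K=0$ and $\sigma_k\sigma_{k+1}\Sigma_k>0$ for all $k<K$.

Put $s_0=0$ and $s_k=\sigma_1+\dots+\sigma_k$. Summation by parts gives
$$\Sigma_k=\sum_{j=1}^ka_j\big[(s_k-s_{j-1})^2-(s_k-s_j)^2\big]=a_1s_k^2+3\ell_k,\qquad \ell_k=\sum_{j=1}^{k-1}(s_k-s_j)^2 .$$

For $\sigma=(+,-,-,-)$, take $a_1=-\frac{21}2$. Then $(\Sigma_1,\dots,\Sigma_4)=(-\frac{21}2,3,\frac92,0)$, as required.

For $\sigma=(+,-,-,+,+,-,-,\dots)$, we have $\sigma_k\sigma_{k+1}=(-1)^k$ and $(s_1,s_2,\dots)=(1,0,-1,0,1,\dots)$. For even $k$, $\Sigma_k=3\ell_k>0$. For odd $k$, $\Sigma_k=a_1+3\ell_k$, where $\ell_k$ is the sum of the first $k-1$ terms of the periodic sequence $1,4,1,0,1,4,1,0,\dots$. Thus $\ell_1<\ell_3<\ell_5<\cdots$. For odd $K\ge3$, the choice $a_1=-3\ell_K$ gives $\Sigma_K=0$ and $\Sigma_k<0$ for odd $k<K$. Theorem 1 applies in both cases. ∎

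**Remark.** Appendix A of [5] finds only the three-soliton configuration. That appendix considers reduced systems in which $\dddot x_k$ depends only on the two gaps adjacent to $x_k$. The system $\dddot x=B^{-1}F(x)$ agrees with theirs for the signs $(+,-,-)$, but is not of that form in general. So there is no conflict with Corollary 2.
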